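\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Unimodularity and generic potentials]{Unimodularity and preservation of volumes for nonholonomic systems with a generic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonholonomic systems, linear almost Poisson structure, unimodularity, invariant volume forms, generic potentials, resonances}
\subjclass[2020]{37C40, 37J60, 70F25, 70G45}

\begin{abstract}
Fedorov, Garc\'ia-Naranjo and Marrero proved that a kinetic energy Hamiltonian on a vector bundle with a linear almost Poisson structure preserves a volume form if and only if the structure is unimodular. With a potential this fails, because the density may depend on the momenta. We show that the failure is exceptional. For a bracket generating anchor, an invariant volume near a nondegenerate minimum survives all $C^\infty$-small changes of the potential if and only if the structure is unimodular there. If the rank of the bundle exceeds the dimension of the base by at most one, it suffices that it survive a generic change. We deduce global criteria for analytic structures and for Chaplygin systems, and we apply them to several rolling problems.
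\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonholonomic system conserves energy, but its flow need not preserve any volume. Whether it does determines if one can use Poincar\'e recurrence, the ergodic theorem and Jacobi's last multiplier. In the absence of potential forces the question was settled by Fedorov, Garc\'ia-Naranjo and Marrero \cite{FGM} and, independently, by Grabowski \cite{Gr}: an invariant volume form exists if and only if the underlying linear almost Poisson structure is unimodular. This paper extends that criterion to systems with a potential.

\medskip
{\bf Liouville equation in the presence of a potential}

The (reduced) phase space is a vector bundle $E\to Q$ of rank $n$ over a manifold of dimension $m$. In suitable fiber coordinates the Hamiltonian is $H=K+V$, with $K=\frac12\sum p_I^2$, and the equations of motion are
\begin{equation}\label{E:motion}
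\dot q=\sum_I p_I\rho_I,\qquad \dot p_I=-\rho_I(V)+\Gamma_I,\qquad \Gamma_I=-\sum_{J,L}C_{IJ}^Lp_Jp_L .
\end{equation}
Here the $\rho_I$ are vector fields on $Q$, and $C_{IJ}^L=-C_{JI}^L$ are functions on $Q$. The divergence of this vector field $X_H$ with respect to a basic volume form $\Phi$ is a linear function $\theta=\sum\theta_Ip_I$, which does not involve $V$. Hence $e^u\Phi$ is invariant if and only if
\begin{equation}\label{E:Liouville}
X_H(u)+\theta=0 .
\end{equation}
Let $\sigma$ be the restriction of $u$ to the zero section. Differentiating \eqref{E:Liouville} with respect to $p_I$ at $p=0$ gives
\[
\rho_I(\sigma)+\theta_I=\sum_J\rho_J(V)\,\frac{\partial^2u}{\partial p_I\partial p_J}\Big|_{p=0}.
\]
For $V=0$ the right side vanishes, and what remains is the condition of unimodularity. For other potentials the identity brings in the second derivatives of $u$, and each further differentiation brings in new unknowns.

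\medskip
{\bf Unimodularity and densities that depend on the momenta}

The theorem of \cite{FGM,Gr} unifies earlier criteria of Kozlov \cite{Ko88}, Cantrijn et al.\ \cite{CCLM}, Zenkov and Bloch \cite{ZB} and Marrero \cite{Ma}. To our knowledge, the general criteria that allow a potential all assume that the density is basic, that is, independent of the momenta \cite{Ma,GM20,CB}. This is a real restriction: Garc\'ia-Naranjo and Marrero \cite{GM20} found a Chaplygin system with a potential that has a smooth invariant measure which is not basic. For particular systems, arbitrary positive densities can be excluded by an expansion at a stationary motion, a method due to Kozlov \cite{Ko02}. Densities that are allowed to vanish are studied in \cite{GOU}.

Resonances near an elliptic point generically destroy the conservative character of a reversible map of the plane, as shown by Gonchenko, Lamb, Rios and Turaev \cite{GLRT}. We also rely on resonances. The difficulty in our setting is that the bracket and the kinetic energy are fixed, and only a function on $Q$ may be perturbed.

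\medskip
{\bf Contributions and outline of the paper}

We assume that the $\rho_I$ are bracket generating. This holds for completely nonholonomic constraints, and also under the dimension assumption (see \cite{FGM}). No restriction is placed on how the density depends on the momenta. Our results are the following.
\begin{enumerate}
\item[(i)] Near a nondegenerate minimum of $V$, an invariant volume exists for all potentials $C^\infty$-close to $V$ if and only if the structure is unimodular there. If $n\le m+1$, ``all'' may be replaced by ``generic''. This is the main result (Theorem \ref{T:Main}).
\item[(ii)] Let the structure be analytic, and let $Q$ be compact and connected with $H^1(Q;\R)=0$. Then either the structure is unimodular and every potential admits an invariant volume, or a $C^\infty$-dense set of potentials admits none. This set is residual if $n\le m+1$ (Theorem \ref{T:Global}).
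\item[(iii)] For Chaplygin systems on a compact shape space, the same alternative holds for continuous densities, without analyticity or any condition on $H^1$. Here the set of potentials is dense in the $C^1$ topology (Theorem \ref{T:Chaplygin}).
\item[(iv)] Exceptional potentials do occur in (ii). Every analytic Morse function on $S^3$ is exceptional for some non-unimodular analytic Chaplygin system (Proposition \ref{P:Example}).
\end{enumerate}
The inequality $n\le m+1$ holds for all unreduced systems, all Chaplygin systems and all the rolling problems treated in \cite{FGM}.

Section \ref{S:Prelim} describes local unimodularity in terms of Lie brackets. In section \ref{S:Res} we construct resonant potentials for which \eqref{E:Liouville} has no formal solution. Sections \ref{S:Generic} and \ref{S:Chaplygin} contain the proofs of (i)--(iii), and section \ref{S:Examples} the examples. The cases that remain open are listed in section \ref{S:Conclusions}.

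\section{Linear almost Poisson structures and local unimodularity}\label{S:Prelim}

Let $E\to Q$ be an orientable vector bundle over an orientable manifold, with a linear almost Poisson structure and a bundle metric. We use orthonormal fiber coordinates $p_I$. For $f,g\in C^\infty(Q)$ the bracket is given by
\[
\{p_I,p_J\}=-\sum_LC_{IJ}^Lp_L,\qquad \{f,p_I\}=\rho_I(f),\qquad \{f,g\}=0,
\]
and the Hamiltonian vector field of $H=K+V$ is \eqref{E:motion}. The bundle map $\rho(p)=\sum p_I\rho_I$ is the \emph{anchor}. It is \emph{bracket generating} if the $\rho_I$ and their iterated Lie brackets span $TQ$. The space $C^\infty(Q)$ carries the topology of uniform convergence of all derivatives on compact sets, for which it is a separable Baire space.

Fix a volume form $\nu$ on $Q$ and put $\Phi=\nu\wedge dp_1\wedge\dots\wedge dp_n$. Then $\theta_I=\operatorname{div}_\nu\rho_I+\sum_JC_{IJ}^J$.

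\begin{definition}
The structure is \emph{unimodular} over an open set $U\subset Q$ if there is $\sigma\in C^\infty(U)$ with $\rho_I(\sigma)+\theta_I=0$ for all $I$.
\end{definition}

This is the local form of unimodularity given in \cite[Section 3]{FGM}. When it holds, $e^\sigma\Phi$ is invariant over $U$ for every potential.

It is convenient to add a variable $s$ with $\dot s=\theta$. On $\tilde Q=Q\times\R$ put $\tilde\rho_I=\rho_I+\theta_I\partial_s$, and on $E\times\R$ put
\begin{equation}\label{E:extended}
X^V=\sum_Ip_I\tilde\rho_I+\sum_I\Gamma_I\partial_{p_I}+Y_V,\qquad Y_V=-\sum_I\rho_I(V)\,\partial_{p_I}.
\end{equation}
Then \eqref{E:Liouville} says that $F=s+u$ is a first integral of $X^V$. The involution $R(q,s,p)=(q,s,-p)$ maps $X^V$ to $-X^V$. Replacing $u$ by $\frac12(u+u\circ R)$, \emph{we may always assume that $u$ is even}, that is, $R$-invariant.

Let $\mathcal N\subset Q$ be the open set over which the $\tilde\rho_I$ are bracket generating on $\tilde Q$. It does not depend on $\Phi$, since multiplying $\Phi$ by $e^\sigma$ amounts to replacing $s$ by $s+\sigma$.

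\begin{lemma}\label{L:N}
Suppose that the anchor is bracket generating.
\begin{enumerate}
\item[(i)] If $U\subset Q$ is open and $H^1(U;\R)=0$, the structure is unimodular over $U$ if and only if $U\cap\mathcal N=\emptyset$.
\item[(ii)] If the structure is real analytic and $Q$ is connected, $\mathcal N$ is empty or dense.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho_I(\sigma)+\theta_I=0$, the $\tilde\rho_I$ are tangent to the level sets of $s+\sigma$, so $U\cap\mathcal N=\emptyset$. Conversely, let $U\cap\mathcal N=\emptyset$. The Lie algebra generated by the $\tilde\rho_I$ projects onto $TQ$, so over $U$ it spans a distribution of rank exactly $m$. This distribution is involutive, transverse to $\partial_s$ and invariant under translations in $s$. Hence it is the kernel of $ds+\alpha$ for a closed $1$-form $\alpha$ on $U$, and $\alpha=d\sigma$ gives (i). For (ii), take locally an analytic frame and an analytic volume. The complement of $\mathcal N$ is then the common zero set of a family of analytic functions.
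\end{proof}

Before turning to potentials, we note that the theorem of \cite{FGM,Gr} needs very little regularity. The proof uses homogeneity, in the spirit of \cite{Ko88}. Since the flow $\phi_t$ of $X_H$ has Jacobian $\exp\int_0^t\theta$, a measure $e^u\Phi$ with $u$ continuous is invariant if and only if
\begin{equation}\label{E:cocycle}
u(\phi_t(x))-u(x)=-\int_0^t\theta(\phi_{t'}(x))\,dt' .
\end{equation}

\begin{proposition}
Let $V=0$, and let $e^u\Phi$ be invariant near the zero section, with $u$ continuous. If $\sigma=u|_{p=0}$ is smooth, or if the anchor is bracket generating, then the structure is unimodular.
\end{proposition}

\begin{proof}
We have $\phi_{t/\epsilon}(\epsilon x)=\epsilon\phi_t(x)$, and the right side of \eqref{E:cocycle} is unchanged by this scaling. Letting $\epsilon\to0$ shows that $\sigma$ also satisfies \eqref{E:cocycle}. So $\rho_I(\sigma)+\theta_I=0$ in the sense of distributions. In the bracket generating case $\sigma$ is smooth, because $\sum\rho_I^2$ is hypoelliptic \cite{Ho}.
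\end{proof}

\section{Resonant potentials}\label{S:Res}

Throughout this section $q_0\in\mathcal N$ is a nondegenerate local minimum of $V$. We assume that near $q_0$ the anchor has constant rank $r$ and $\theta$ vanishes on $\ker\rho$. Choose the frame so that $p=(v,w)$, where $v=(v_1,\dots,v_r)$ and $w=(w_a)$ spans $\ker\rho$. Thus $\tilde\rho_a=0$. Since $\tilde\rho_1,\dots,\tilde\rho_r$ are bracket generating in dimension $m+1>r$, we have $r\ge2$.

We shall use only the form \eqref{E:extended} of $X=X^V$, with $\Gamma_I$ quadratic in $p$, and the conservation of $H$. The fact that $\theta$ is a divergence plays no role in this section.

\subsection{Normal coordinates}

After a constant rotation of the frame, the matrix $(\rho_j\rho_iV(q_0))$ is $\operatorname{diag}(\omega_1^2,\dots,\omega_r^2)$, with $\omega_j>0$. Take coordinates $(x,y)\in\R^r\times\R^{m-r}$ centered at $q_0$ such that $\rho_i(q_0)=\partial_{x_i}$ and the Hessian of $V$ has no $xy$ terms. Subtracting a linear function of $x$ from $s$, we may assume that $\theta_i(q_0)=0$. With $z_j=\omega_jx_j-\mathrm iv_j$, the linear part of $X$ is
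\[
\dot z_j=\mathrm i\omega_jz_j,\qquad \dot y=0,\qquad \dot w=0,\qquad \dot s=0,
\]
and $R(z,y,w,s)=(\bar z,y,-w,s)$. We work with complex Taylor series at the origin, treating $z_j$ and $\bar z_j$ as independent variables, and write $\mathfrak m$ for the maximal ideal. The \emph{order} of a vector field is the order of vanishing of its coefficients.

The rotations of the $z_j$ assign a \emph{weight} $l\in\mathbb Z^r$ to each monomial function or vector field. The linear part of $X$ acts on such a monomial as multiplication by $\mathrm i\,l\cdot\omega$.

\begin{definition}
Let $k=(k_1,-k_2,0,\dots,0)$ with integers $k_1,k_2\ge2$, and let $N=k_1+k_2$. The equilibrium is \emph{$k$-resonant} if the solutions of $l\cdot\omega=0$ with $\sum|l_j|\le N+1$ are exactly $l=0,\pm k$.
\end{definition}

At a $k$-resonant equilibrium the Poincar\'e--Dulac procedure \cite[Chapter 5]{Ar} removes, degree by degree, all monomials of degree at most $N$ whose weight is not $0$ or $\pm k$. It yields \emph{normal coordinates} $(\hat z,\hat y,\hat w,\hat s)$ in which
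\begin{equation}\label{E:NF}
X=X^0+X^++X^-+(\text{order}\ge N+1).
\end{equation}
Here $X^0$ and $X^\pm$ are polynomial of degree at most $N$ and of weights $0$ and $\pm k$, and $X^-=\overline{X^+}$. The change of coordinates is real and tangent to the identity, and it commutes with $R$ and with translations in $s$. Only nonzero numbers $l\cdot\omega$ with $l\ne0,\pm k$ occur as divisors. Therefore the normal coordinates and \eqref{E:NF} extend, with smooth dependence, to nearby potentials and to nearby equilibria on the zero section, whether or not these are resonant.

Put $\zeta_1=\hat z_1$, $\zeta_2=\bar{\hat z}_2$ and $\zeta^k=\zeta_1^{k_1}\zeta_2^{k_2}$. Listing the monomials of weight $k$ and degree at most $N$, we find that, up to terms with a factor $\hat y$ or $\hat w$,
\begin{equation}\label{E:Xplus}
X^+=\zeta^k\Big(o_s\partial_{\hat s}+o_y\cdot\partial_{\hat y}+o_w\cdot\partial_{\hat w}+\frac{o_1}{\zeta_1}\partial_{\bar{\hat z}_1}+\frac{o_2}{\zeta_2}\partial_{\hat z_2}\Big)
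\end{equation}
for certain constants $o_s,o_y,o_w,o_1,o_2$.

Let $\Pi$ be the formal surface on which all normal coordinates other than $\zeta_1,\zeta_2$ vanish, and let $\mathfrak I$ be its ideal. For a function $G$, denote by $\res(G)$ the coefficient of $\zeta^k$ in $G|_\Pi$.

\begin{lemma}\label{L:res}
At a $k$-resonant equilibrium, every smooth function $G$ satisfies
\begin{equation}\label{E:res}
\res(XG)=\big(o_sG_{\hat s}+o_y\cdot G_{\hat y}+o_w\cdot G_{\hat w}+o_1G_{\hat z_1\bar{\hat z}_1}+o_2G_{\hat z_2\bar{\hat z}_2}\big)(0).
\end{equation}
If $G$ is real and even, then $G_{\hat w}(0)=0$ and $\res(XG)$ is purely imaginary. At the minimum $q_0$ we have $o_1+o_2=0$.
\end{lemma}

\begin{proof}
A monomial on $\Pi$ is determined by its weight. It follows that $X^0$ is tangent to $\Pi$ and restricts to $\mathrm i\omega_1\zeta_1\partial_{\zeta_1}-\mathrm i\omega_2\zeta_2\partial_{\zeta_2}$. So $\res(X^0G)=\mathrm i(k\cdot\omega)\res(G)=0$. The coefficients of $X^-$ vanish on $\Pi$, and the remainder in \eqref{E:NF} has too high an order to contribute. Now \eqref{E:res} follows from \eqref{E:Xplus}.

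If $G$ is real and even, then $XG$ is real and odd. Its coefficient of $\overline{\zeta^k}$ is therefore both the conjugate and the negative of $\res(XG)$. For the last claim take $G=H$ and use $XH=0$ and $dH(0)=0$.
\end{proof}

\subsection{The curve of the first mode}

Fix $\ell\ge1$ and suppose that $j\omega_1\ne\omega_i$ for all $i$ and $2\le j\le\ell$. Then there is a formal curve $\gamma(\zeta)$, unique modulo $\zeta^{\ell+1}$, such that
\begin{equation}\label{E:curve}
\gamma(0)=0,\qquad\gamma'(0)=\partial_{z_1},\qquad \mathrm i\omega_1\zeta\gamma'\equiv X(\gamma)\pmod{\zeta^{\ell+1}}.
\end{equation}
Write $v=\mathrm i\omega_1\zeta\,\varphi_V(\zeta)$ along $\gamma$. The projection of $\gamma$ to $\tilde Q$ is tangent to the $\tilde\rho_i$, and $\varphi_V$ is its control.

For any control $\varphi\in\C[[\zeta]]^r$ and any complex covector $\lambda_0$ of $\tilde Q$ at the origin, let $(\tilde q(\zeta),\lambda(\zeta))$ be the formal curve of covectors that starts at $\lambda_0$ and satisfies
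\begin{equation}\label{E:adjoint}
\tilde q\,'=\sum_i\varphi_i\tilde\rho_i,\qquad \lambda(Z)'=\sum_i\varphi_i\,\lambda([\tilde\rho_i,Z])
\end{equation}
for all vector fields $Z$ on $\tilde Q$. Define
\[
\mathcal K_\ell(\varphi)=\{\lambda_0:\ \lambda(\tilde\rho_i)\equiv0\pmod{\zeta^\ell}\ \text{ for all }i\}.
\]
This space is cut out by linear equations whose coefficients are polynomials in the first $\ell$ Taylor coefficients of $\varphi$.

\begin{lemma}\label{L:regular}
After an arbitrarily small change of $V$ that keeps the minimum at $q_0$, the $\omega_j$ are rationally independent and $\mathcal K_\ell(\varphi_V)=0$ for some $\ell$.
\end{lemma}

\begin{proof}
First make the $\omega_j$ rationally independent by adding $\sum\delta_jx_j^2$ near $q_0$. By Lemma \ref{L:Appendix} there are $\ell$ and $\varphi$ with $\varphi(0)=\varphi_V(0)$ and $\mathcal K_\ell(\varphi)=0$.

Add to $V$ a complex homogeneous polynomial $P(x)$ of degree $j+1\ge3$. This does not change $\gamma$ modulo $\zeta^j$. By \eqref{E:curve}, the coefficient of $\zeta^j$ in $v_i$ changes by a nonzero multiple of
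\[
(\omega_i^2-j^2\omega_1^2)^{-1}\,\partial_{x_i}P(1,0,\dots,0),
\]
and these $r$ numbers can be prescribed. By induction on $j$ we obtain a complex polynomial $P$, with terms of degrees $3,\dots,\ell+1$, such that $\varphi_{V+P}\equiv\varphi$ modulo $\zeta^\ell$.

The condition $\mathcal K_\ell(\varphi_{V+P})=0$ says that one of finitely many polynomials in the coefficients of $P$ is nonzero. Since it holds for one complex $P$, it holds for arbitrarily small real $P$. Multiply such a $P$ by a cut-off function.
\end{proof}

\subsection{Prescribing the resonant terms}

The following proposition is the core of the paper. It produces a resonance that makes $s$ drift while leaving unchanged every quantity that could compensate for the drift.

\begin{proposition}\label{P:Core}
Every neighborhood $\mathcal V$ of $V$ contains a potential $V_*$ with a nondegenerate minimum at $q_0$ that is $k$-resonant for some $k$ and such that, in suitable normal coordinates,
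\begin{equation}\label{E:pure}
o_s=\mathrm i,\qquad o_y=0,\qquad o_1=o_2=0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1. Choice of the resonance.} Apply Lemma \ref{L:regular} and put $d=\ell+3$. Choose $\kappa$ so that $\mathcal V$ contains all sufficiently $C^\kappa$-small perturbations of $V$ supported near $q_0$. The condition $\mathcal K_\ell(\varphi_V)=0$ persists when a small term $\sum\delta_jx_j^2$ is added. Choose this term so that $\omega_1,\omega_3,\dots,\omega_r$ are rationally independent and $\omega_1/\omega_2=k_2/k_1$ in lowest terms, with $k_1,k_2>\kappa+2d$. The new potential, still called $V$, is $k$-resonant. We fix normal coordinates for it.

Let $\mathcal W$ be the space of real polynomials on the chart that vanish at $q_0$ to order at least $N-d+2$. This order exceeds $\kappa$. So any $W\in\mathcal W$, multiplied by a cut-off function of small enough radius, is arbitrarily $C^\kappa$-small and has the same germ at $q_0$. It thus suffices to find $W\in\mathcal W$ such that $V+W$ satisfies \eqref{E:pure}.

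\smallskip
{\bf Step 2. Effect of $W$ on the resonant terms.} Let $\mathcal F$ be the real span of $\hat s$, the components of $\hat y$, and $|\hat z_2|^2$. By \eqref{E:res}, the values of $\res(XF)$ on these generators are $o_s$, $o_y$ and $o_2$.

For $F\in\mathcal F$, the function $X^0F$ is odd and of weight zero. It is therefore a polynomial in $|\hat z_j|^2,\hat y,\hat w$ that is odd in $\hat w$, and it has no linear term. Also $X^\pm F\in\mathfrak m^N$. Hence
\begin{equation}\label{E:XF}
XF\in\mathfrak I^2+\mathfrak m^N\qquad(F\in\mathcal F).
\end{equation}

For $W\in\mathcal W$ the field $Y_W$ has order at least $b=N-d+1$, and $2b-1>N$. So $X+Y_W$ is brought to the form \eqref{E:NF} by the flow of a vector field $Z$ of order at least $b$, and up to degree $N$ the result is $X+Y_W+[Z,X]$. By \eqref{E:XF} we have $Z(XF)\in\mathfrak I+\mathfrak m^{N+1}$, so $\res(Z(XF))=0$. Since $ZF\in\mathfrak m^3$, formula \eqref{E:res} gives $\res(X(ZF))=0$. Thus $o_s,o_y,o_2$ for $V+W$ are the values of
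\[
\res(XF)+\res(Y_WF)
\]
on the generators of $\mathcal F$. Both terms are purely imaginary. Since $o_1=-o_2$, it suffices to prove that the linear map $\mathcal W\to\mathcal F^*$, $W\mapsto-\mathrm i\res(Y_W\,\cdot\,)$, is onto.

Accordingly, let $F\in\mathcal F$ satisfy $\res(Y_WF)=0$ for all $W\in\mathcal W$. We must show that $F=0$. By linearity, the hypothesis extends to complex formal series $W$ of order at least $N-d+2$.

\smallskip
{\bf Step 3. The derivative $\partial_vF$ along the first mode.} Let $\gamma$ be the curve $\zeta_2=0$ in $\Pi$, with parameter $\zeta=\zeta_1$. The fields $X^\pm$ vanish on it, so it satisfies \eqref{E:curve}, even modulo $\zeta^{N+1}$.

The projection $\Pi\to Q$ is an immersion. Choose formal complex coordinates $\xi_1,\dots,\xi_m$ on $Q$ that restrict to $(\zeta_1,\zeta_2,0,\dots,0)$ on $\Pi$. We have $Y_WF=-dW(A)$, where $A=\sum_i(\partial_{v_i}F)\rho_i$. Take
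\[
W=\xi_1^{k_1-j}\xi_2^{k_2}\xi_\mu,\qquad 2\le\mu\le m,\quad 0\le j<d .
\]
On $\Pi$, and modulo $\zeta_2^{k_2+1}$, the function $dW(A)$ is a nonzero constant times $\zeta_1^{k_1-j}\zeta_2^{k_2}\,d\xi_\mu(A)$. So the hypothesis gives $d\xi_\mu(A)\equiv0$ modulo $\zeta^d$ along $\gamma$, for all $\mu\ge2$.

Moreover $A(0)=0$, because $F$ is even, and $\sum v_i\rho_i\equiv\mathrm i\omega_1\zeta\,\partial_{\xi_1}$ along $\gamma$. As $\rho_1,\dots,\rho_r$ are independent, there is a series $f(\zeta)$ such that, along $\gamma$,
\begin{equation}\label{E:parallel}
\partial_{v_i}F\equiv fv_i\pmod{\zeta^d}.
\end{equation}

\smallskip
{\bf Step 4. Elimination of $\ker\rho$.} Along $\gamma$ put $\lambda=dF-f\,dH$, and let a dot denote $\mathrm i\omega_1\zeta\,d/d\zeta$. For any vector field $Z$ we have $X(ZF)=[X,Z]F+Z(XF)$, and likewise for $H$. From \eqref{E:XF}, $XH=0$ and \eqref{E:parallel} we get, modulo $\zeta^d$,
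\begin{equation}\label{E:transport}
\lambda(Z)^{\displaystyle\cdot}\equiv\lambda([X,Z])-\dot f\,ZH,\qquad\lambda(X)\equiv0,\qquad\lambda(\partial_{v_i})\equiv0 .
\end{equation}
Put $\eta_a=\lambda(\partial_{w_a})$. Since $F$ is even, $\eta(0)=0$. Taking $Z=\partial_{w_a}$ and $Z=\partial_{v_i}$, and writing out $\lambda(X)$, we obtain
\begin{align}
\dot\eta_a&\equiv-\sum_{a'}\eta_{a'}\,\partial_{w_a}\Gamma_{a'}-\dot fw_a,\label{E:a}\\
\lambda(\tilde\rho_i)&\equiv-\sum_a\eta_a\,\partial_{v_i}\Gamma_a-\dot fv_i,\label{E:b}\\
0&\equiv\sum_iv_i\lambda(\tilde\rho_i)+\sum_a\eta_a\Gamma_a.\notag
\end{align}
The last two relations give
\[
\dot f\sum_iv_i^2\equiv\sum_a\eta_a\Big(\Gamma_a-\sum_iv_i\partial_{v_i}\Gamma_a\Big)\pmod{\zeta^d}.
\]
The expression in parentheses is quadratic in $p$, hence divisible by $\zeta^2$, while $\sum v_i^2=-\zeta^2/4+\cdots$. So, modulo $\zeta^{d-2}$, the series $\dot f$ is a combination of the $\eta_a$ with coefficients in $\C[[\zeta]]$. Then \eqref{E:a} takes the form $\dot\eta\equiv\zeta S(\zeta)\eta$ for some matrix series $S$. Together with $\eta(0)=0$ and \eqref{E:b}, this yields
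\[
\eta\equiv0,\qquad\dot f\equiv0,\qquad\lambda(\tilde\rho_i)\equiv0\pmod{\zeta^{d-2}}.
\]

Now let $Z$ be a vector field on $\tilde Q$, extended independently of $p$. Then $[X,Z]$ equals $\sum v_i[\tilde\rho_i,Z]$ plus a vertical field, and $\lambda$ annihilates vertical fields modulo $\zeta^{d-2}$. Dividing the first relation in \eqref{E:transport} by $\mathrm i\omega_1\zeta$, we see that $\lambda$ satisfies \eqref{E:adjoint} with $\varphi=\varphi_V$, modulo $\zeta^{d-3}=\zeta^\ell$. Therefore the restriction of $\lambda(0)=dF(0)$ to $T\tilde Q$ lies in $\mathcal K_\ell(\varphi_V)=0$.

\smallskip
{\bf Step 5. Conclusion.} By Step 4, $F$ has no $\hat s$ or $\hat y$ component, so $F=c|\hat z_2|^2$. Take $W=x_1^{k_1}x_2^{k_2}$. Modulo $\mathfrak m^{N+1}$ we have $Y_WF=-2cv_2\,\partial_{x_2}W$. On $\Pi$, to first order, $x_j=\zeta_j/(2\omega_j)$ for $j=1,2$ and $v_2=-\mathrm i\zeta_2/2$. So $\res(Y_WF)$ is a nonzero multiple of $c$, and $c=0$.
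\end{proof}

\section{Invariant volumes for generic potentials}\label{S:Generic}

\subsection{The local criterion}

Let $V_0\in C^\infty(Q)$ have a nondegenerate local minimum at $q_*$. For $V$ in a small open neighborhood $\mathcal U$ of $V_0$ this minimum continues to a nondegenerate minimum $q_V$. The map $V\mapsto q_V$ is continuous, and it is open, as one sees by adding linear functions in a chart. Let $\mathcal B$ be the set of $V\in\mathcal U$ for which $X_{K+V}$ preserves a volume form on some neighborhood of the equilibrium $(q_V,0)\in E$.

\begin{theorem}\label{T:Main}
Suppose that the anchor is bracket generating. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] The almost Poisson structure is unimodular over a neighborhood of $q_*$.
\item[(ii)] The set $\mathcal B$ contains a neighborhood of $V_0$.
\end{enumerate}
If $n\le m+1$, they are also equivalent to:
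\begin{enumerate}
\item[(iii)] The set $\mathcal B$ is residual in a neighborhood of $V_0$.
\end{enumerate}
More precisely, $\mathcal B\cap\{V:q_V\in\mathcal N\}$ has empty interior, and it is meager if $n\le m+1$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). If (i) fails, Lemma \ref{L:N} shows that $q_*\in\overline{\mathcal N}$. Then every neighborhood of $V_0$ meets the open set $\{V:q_V\in\mathcal N\}$. So it suffices to prove the last assertion.

Fix a bundle chart around $q_*$. For $M\in\mathbb N$, let $\mathcal B_M$ be the set of $V\in\mathcal U$ for which \eqref{E:Liouville} has a smooth even solution $u$ on the ball of radius $1/M$ about $(q_V,0)$, with $\|u\|_{C^2}\le M$. Then $\mathcal B=\bigcup_M\mathcal B_M$. Let $\mathcal V$ be a nonempty open subset of $\{V:q_V\in\mathcal N\}$. We show that $\mathcal V\not\subset\mathcal B$ and, if $n\le m+1$, that for each $M$ some nonempty open subset of $\mathcal V$ is disjoint from $\mathcal B_M$.

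The rank of $\rho$ is locally constant on a dense open set. So we may choose $V\in\mathcal V$ such that the rank is a constant $r$ near $q_0=q_V$.

\smallskip
{\bf The case where $\theta$ does not vanish on $\ker\rho$.} Suppose that $u$ solves \eqref{E:Liouville} near $(q_V,0)$. The field $X_H$ vanishes at this point, and so does its derivative in the direction of any $w\in\ker\rho$. Differentiating \eqref{E:Liouville} in this direction gives $\theta(w)=0$. Hence, if $\theta|_{\ker\rho}$ is nonzero at points arbitrarily close to $q_0$, a nonempty open subset of $\mathcal V$ is disjoint from $\mathcal B$, and we are done.

From now on we may assume that the hypotheses of section \ref{S:Res} hold.

\smallskip
{\bf Empty interior.} Let $V_*\in\mathcal V$ be given by Proposition \ref{P:Core}. For any smooth even $u$, Lemma \ref{L:res} and \eqref{E:pure} give $\res(X^{V_*}(s+u))=\mathrm i\ne0$. So $V_*\notin\mathcal B$.

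To prove meagerness we make the resonance persist, first along a family of equilibria and then, when there is no such family, along a family of tori. Fix $M$.

\smallskip
{\bf The case $r<m$.} The equilibria on the zero section near $q_0$ form the manifold $C_V=\{\rho_1(V)=\dots=\rho_r(V)=0\}$, whose tangent space at $q_0$ is spanned by the $\partial_y$. Perturb $V$ so that the $\omega_j$ are distinct. At nearby points of $C_V$ the matrix $(\rho_j\rho_iV)$ still has simple positive eigenvalues $\omega_j^2$. Hence the linear part of $X$ there has the same form as at $q_0$, in coordinates that vary smoothly and commute with $R$.

Adding $\epsilon y_1x_1^2$ to $V$ changes $\partial_{y_1}(\omega_1^2)$ at $q_0$ by $2\epsilon$ and does not change $\partial_{y_1}(\omega_2^2)$. So, after shrinking $\mathcal V$, we may assume that $\omega_1/\omega_2$ has nonzero differential along $C_V$ at $q_V$ for all $V\in\mathcal V$. Now take $V_*\in\mathcal V$ from Proposition \ref{P:Core}.

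By the implicit function theorem, every $V$ close to $V_*$ has a $k$-resonant equilibrium $c_V\in C_V$, and $c_V\to q_0$ as $V\to V_*$. The normal coordinates at $c_V$ and the constants in \eqref{E:Xplus} converge to those of $V_*$. If $V\in\mathcal B_M$, then Lemma \ref{L:res}, applied at $c_V$ to $s+u$, gives
\[
|o_s|\le c\,(M+1)\big(|o_y|+|o_1|+|o_2|\big),
\]
with $c$ independent of $V$. By \eqref{E:pure} this is impossible for $V$ in a neighborhood of $V_*$.

\smallskip
{\bf The case $r=m$, $n\le m+1$.} There are no variables $y$, and there is at most one variable $w$.

Suppose first that $n=m+1$. Since $\sum p_I\Gamma_I=0$, the term $\Gamma_n$ contains no $w^2$. Write $\Gamma_n=B(v,v)+w\,(\text{linear in }v)$. The terms of $\Gamma_1,\dots,\Gamma_m$ that are bilinear in $v$ and $w$ are then $w\Lambda v$, with $\langle\Lambda v,v\rangle=-B(v,v)$. Hence
\[
0=\theta_n=\operatorname{tr}\Lambda=-\operatorname{tr}B .
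\]
If $B$ vanishes near $q_0$, the subbundle $w=0$ is invariant. We restrict everything to it and proceed as for $n=m$; section \ref{S:Res} applies to the restricted system. Otherwise we move the minimum to a point where $B\ne0$ and perturb the Hessian. After shrinking $\mathcal V$, we may assume that the $\omega_j$ are distinct and that, in the frame that diagonalizes the Hessian, $B_{j_0j_0}\ne0$ for some $j_0$.

Take $V_*\in\mathcal V$ from Proposition \ref{P:Core}, and let $V_\delta=V_*+\delta\chi x_1^2$, where $\chi$ is a cut-off function. Use the normal coordinates of $V_\delta$ and put $I_j=|\hat z_j|^2$. By reversibility, at the points where $\hat w=0$ the field $X^0$ is given by
\[
\dot{\hat z}_j=\mathrm i\Omega_j(I,\delta)\hat z_j,\qquad\dot{\hat s}=0,\qquad\dot{\hat w}=\beta(I,\delta)=\tfrac12\sum_jB_{jj}I_j+O(|I|^2),
\]
with $\Omega_j$ real. Put $I_j=a^2b_j$, with $b_j=1$ for $j\ne j_0$, and consider the equations
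\[
a^{-2}\beta(a^2b,\delta)=0,\qquad k\cdot\Omega(a^2b,\delta)=0
\]
for $(b_{j_0},\delta)$. If $w$ is absent, omit the first equation and put all $b_j=1$. At $a=0$ the equations have the solution $(1,0)$, because $\operatorname{tr}B=0$. Their Jacobian there is triangular, with diagonal entries $B_{j_0j_0}/2$ and $k_1/\omega_1$. So for small $a$ they have a solution with $b_{j_0}=1+O(a^2)$ and $\delta=O(a^2)$.

The field $X^0$ is tangent to the torus $T_a=\{I_j=a^2b_j,\ \hat w=0,\ \hat s=0\}$. In the angles $\psi_j=\arg\hat z_j$ it is constant, with $k\cdot\Omega=0$. Denote by $\langle G\rangle$ the mean of $e^{-\mathrm ik\cdot\psi}G$ over $T_a$. Then $\langle X^0G\rangle=0$ for every $G$.

Let $F=s+u$, where $u$ is any even function with $\|u\|_{C^2}\le M$. On $T_a$ we have $F_{\hat s}=1$ and $F_{\hat w}=O(a)$. By \eqref{E:pure} we also have $o_s=\mathrm i+O(a^2)$ and $o_1,o_2=O(a^2)$. Hence \eqref{E:NF} and \eqref{E:Xplus} give
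\[
\langle X^{V_\delta}F\rangle=\mathrm i\,a^N+O(a^{N+1}),
\]
where the error is uniform in $u$. Fix $a$ so small that the modulus of the right side exceeds $a^N/2$, that $V_\delta\in\mathcal V$, and that $T_a$ projects into the ball of radius $1/(2M)$ about $(q_0,0)$. For all $V$ close to $V_\delta$, the mean $\langle X^VF\rangle$ over the same torus is still nonzero for every such $u$. So a neighborhood of $V_\delta$ is disjoint from $\mathcal B_M$.
\end{proof}

\subsection{The global criterion}

\begin{theorem}\label{T:Global}
Let $Q$ be compact and connected, with $H^1(Q;\R)=0$. Let $E\to Q$ carry a real analytic linear almost Poisson structure with bracket generating anchor, and let $K$ be any smooth kinetic energy. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] The almost Poisson structure is unimodular.
\item[(ii)] $X_{K+V}$ preserves a volume form for every $V\in C^\infty(Q)$.
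\item[(iii)] $X_{K+V}$ preserves a volume form for every $V$ in some nonempty open subset of $C^\infty(Q)$.
\end{enumerate}
If $n\le m+1$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $X_{K+V}$ preserves a volume form for a non-meager set of $V\in C^\infty(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\implies$(ii)$\implies$(iii)$\implies$(iv) are clear. If (i) fails, then $\mathcal N$ is dense by Lemma \ref{L:N}. The potentials that have a nondegenerate local minimum in $\mathcal N$ then form a dense open subset of $C^\infty(Q)$. Cover it by countably many open sets of the form $\{V\in\mathcal U:q_V\in\mathcal N\}$ and apply the last assertion of Theorem \ref{T:Main}.
\end{proof}

Analyticity and the condition on $H^1$ served only to make $\mathcal N$ dense. So (iii), and (iv) if $n\le m+1$, also fail for every smooth structure with bracket generating anchor on a compact $Q$ that is not unimodular over any nonempty open set.

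\section{Chaplygin systems on a compact shape space}\label{S:Chaplygin}

For a reduced Chaplygin system the anchor is an isomorphism. In this case the two global hypotheses of Theorem \ref{T:Global} can be removed, at the price of a weaker topology. The idea of combining recurrence with small controls goes back to Lobry \cite{Lo}. For the related problem of closing geodesics, see Rifford \cite{Ri}.

\begin{theorem}\label{T:Chaplygin}
Let $Q$ be compact and connected, with $m\ge2$. Suppose that the structure is smooth and not unimodular, and that its anchor is an isomorphism. Then the potentials for which $X_{K+V}$ preserves no measure with continuous positive density are $C^1$-dense in $C^\infty(Q)$.
\end{theorem}

\begin{proof}
Identify $E$ with $TQ$ by means of the anchor. Then $\theta$ is a $1$-form that is not exact. The equations of motion read $\nabla_{\dot q}\dot q=\Gamma(\dot q)-\grad V$, where $\nabla$ is the Levi-Civita connection and $\Gamma(v)\perp v$ is quadratic in $v$.

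Suppose that $V$ admits such a measure, and fix $h>\max V$ and $\delta>0$. For a curve $c$ parametrized by arc length put
\[
\xi_c=2(h-V)\big(\nabla_{c'}c'-\Gamma(c')\big)+(\grad V)^\perp ,
\]
where $\perp$ denotes the component normal to $c'$. This is the extra force needed to traverse $c$ with energy $h$. Call an immersed curve \emph{admissible} if it is $C^1$, piecewise $C^2$, and $\sup|\xi_c|<\delta$.

Identify the energy level $h$ with the unit sphere bundle $\Sigma$, which is compact and connected. There is $\epsilon>0$ such that every orbit arc of length at least $1$ can be deformed near its ends into an admissible curve whose endpoints in $\Sigma$ are any points $\epsilon$-close to the original ones. By \eqref{E:cocycle} the flow on $\Sigma$ preserves a finite measure of full support, so recurrent points are dense. Hence any two nearby points of $\Sigma$, and therefore any two points, are joined by an admissible curve.

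We claim that $\oint_c\theta\ne0$ for some admissible curve $c$ that is closed in $\Sigma$. If not, there is a function $g$ on $\Sigma$ such that $\int_c\theta=g(x)-g(x')$ for every admissible $c$ from $x$ to $x'$. Deforming orbit arcs with fixed ends shows that $d\theta=0$. On the universal cover of $Q$ write $\theta=d\sigma$. Then $g+\sigma$ is constant along admissible curves. Since their endpoints can be moved freely in a small neighborhood, $g+\sigma$ is locally constant, and hence constant. So $\sigma$ descends to $Q$, which is a contradiction.

Admissibility is an open condition, and it is convex in the second derivative. We may therefore take $c$ smooth and in general position. It is then embedded if $m\ge3$, and it has only finitely many transverse double points if $m=2$.

If $m=2$, we arrange that $\xi_c=0$ near the double points. Write a branch through such a point as a graph $f(t)$, and let $f_0$ be the graph of the orbit with the same $1$-jet at $t=0$. Replace $f$ by $f_0+\chi(f-f_0)$. Here $0\le\chi\le1$, $\chi=0$ near $0$, $\chi=1$ for $|t|\ge\epsilon'$, and $|t\chi'|+|t^2\chi''|\le\epsilon'$. Up to an error that tends to zero with $\epsilon'$, this multiplies $\xi_c$ by $\chi$. So $c$ remains admissible and $\oint_c\theta$ remains nonzero.

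For vectors $e$ normal to $c$, put $W(\exp_{c(t)}e)=-\langle\xi_c(t),e\rangle$, and cut $W$ off in a thin tube. Then $W=0$ and $-\grad W=\xi_c$ on $c$, and $\|W\|_{C^1}$ is at most a fixed multiple of $\delta$. The curve $c$ is a periodic orbit of $X_{K+V+W}$ with $\oint_c\theta\ne0$. This is incompatible with \eqref{E:cocycle}.
\end{proof}

\section{Examples}\label{S:Examples}

\subsection{Exceptional potentials}

The next example shows that the open set in Theorem \ref{T:Global}(iii) cannot be replaced by a single potential, even an analytic Morse function. It complements the example in \cite{GM20}.

\begin{proposition}\label{P:Example}
Let $V$ be any analytic Morse function on $S^3$. There is a non-unimodular analytic Chaplygin system with shape space $S^3$ such that $X_{K+V}$ preserves an analytic volume form.
\end{proposition}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard left invariant frame on $S^3$, with dual coframe $\alpha^1,\alpha^2,\alpha^3$, and let $\nu$ be the Haar volume. On $E=S^3\times\R^3$ take
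\[
C_{IJ}^L=0,\qquad\rho_1=e^Ve_1,\qquad\rho_2=e_2,\qquad\rho_3=e_3 .
\]
Then $\theta=e^Ve_1(V)\,p_1=-p_1\dot p_1$. Hence $\exp(p_1^2/2)\,\Phi$ is invariant.

Unimodularity would make the $1$-form $e_1(V)\alpha^1$ exact. Since $\alpha^1$ is a contact form, this forces $e_1(V)=0$ everywhere, which is impossible near a nondegenerate minimum.

It remains to realize the structure by a Chaplygin system. Identify $E$ with $TS^3$ by the anchor, and let $g$ be the resulting metric. The bracket of linear functions defines a skew bracket of vector fields, which differs from the Lie bracket by a tensor. As the $d\alpha^j$ form a frame of $2$-forms, this tensor equals $\sum_jd\alpha^j\otimes T_j$ for some analytic vector fields $T_j$.

On $S^3\times\R^3$ impose the constraints $dt^j=\alpha^j$, and denote horizontal lifts by $Y^h$. Define an $\R^3$-invariant metric by
\[
\mathcal G(Y^h,Z^h)=g(Y,Z),\qquad\mathcal G(\partial_{t^j},Y^h)=g(T_j,Y),\qquad\mathcal G(\partial_{t^i},\partial_{t^j})=c\,\delta_{ij},
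\]
with $c$ large. We have $[Y^h,Z^h]=[Y,Z]^h+\sum_jd\alpha^j(Y,Z)\partial_{t^j}$. The orthogonal projection $\mathcal P$ onto the constraint distribution maps $\partial_{t^j}$ to $T_j^h$. So the reduced nonholonomic bracket, which is given by $\mathcal P[Y^h,Z^h]$ (see \cite[Section 4]{FGM}), is the prescribed one.
\end{proof}

\subsection{Rolling bodies}

Consider the reduced equations of the following systems, all of which roll without slipping:
\begin{enumerate}
\item[(i)] a Chaplygin top that is neither balanced nor axially symmetric, on a plane;
\item[(ii)] a homogeneous ellipsoid with three distinct axes, on a plane;
\item[(iii)] a balanced ball whose principal moments of inertia are not all equal, on a circular cylinder;
\item[(iv)] an axially symmetric ball as in (iii), on a straight wire.
\end{enumerate}
Without a potential they have no invariant volume, by \cite[Section 6]{FGM} and \cite{GM13}. So their almost Poisson structures are not unimodular. These structures are analytic with $n=3$. The shape space is $S^2$ in (i) and (ii), and $SO(3)$ in (iii) and (iv). The anchor is onto in the first three cases. In the last case its image is spanned by two independent invariant vector fields on $SO(3)$, so it is bracket generating. Theorem \ref{T:Global} now gives:

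\begin{corollary}
For each of the systems {\rm(i)--(iv)}, and for a residual set of smooth potentials on the shape space, the reduced equations possess no invariant volume form.
\end{corollary}

\section{Conclusions and future work}\label{S:Conclusions}

Under the hypotheses above, unimodularity is the only mechanism that produces an invariant volume in a way that is stable under changes of the potential. The natural complete statement is the following: on a compact connected $Q$, every smooth non-unimodular structure with bracket generating anchor has no invariant volume for a $C^\infty$-generic potential. We have not proved this in two situations.

First, suppose that $n\ge m+2$, that the anchor is onto near the minimum, and that $\theta$ vanishes on its kernel there. This is the only case in which the proof of Theorem \ref{T:Main} does not give meagerness, and we obtain a dense set of potentials rather than a residual one.

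Second, the structure may be unimodular near every minimum of $V$ without being unimodular globally. For this case we have only Theorem \ref{T:Chaplygin}. An extension to the $C^\infty$ topology appears to require a smooth closing lemma for perturbations by potentials.

Finally, our results do not decide the question for a given potential, such as gravity. It would also be interesting to know whether generic potentials create attractors near the minimum, as suggested by \cite{GLRT}. This would exclude the wider class of measures considered in \cite{GOU}.

\appendix
\section{Nonsingular formal curves}

The following lemma is a formal version of the genericity of nonsingular controls, due to Sontag \cite{So}; see also del Pino and Shin \cite{PS}. We use the notation of \eqref{E:adjoint}, and we assume only that the $\tilde\rho_i$ are bracket generating at the origin.

\begin{lemma}\label{L:Appendix}
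For every $\varphi_0\in\C^r$ there are $\ell\ge1$ and $\varphi\in\C[[\zeta]]^r$ with $\varphi(0)=\varphi_0$ and $\mathcal K_\ell(\varphi)=0$.
\end{lemma}

\begin{proof}
Choose $\ell\ge1$ and $\varphi$ with $\varphi(0)=\varphi_0$ that minimize $\dim\mathcal K_\ell(\varphi)$. Let $\mathcal S$ be the set of controls congruent to $\varphi$ modulo $\zeta^\ell$. For $\psi\in\mathcal S$ and $\ell'\ge\ell$ we have $\mathcal K_{\ell'}(\psi)\subset\mathcal K_\ell(\psi)=\mathcal K_\ell(\varphi)$, and equality holds by minimality.

Fix $\lambda_0\in\mathcal K_\ell(\varphi)$, and let $\lambda_\psi$ be the solution of \eqref{E:adjoint} with control $\psi$ and initial value $\lambda_0$. Let $\mathcal A$ be the set of vector fields $Z$ such that $\lambda_\psi(Z)=0$ for all $\psi\in\mathcal S$. By the previous paragraph it contains the $\tilde\rho_i$. We show that $Z\in\mathcal A$ implies $[\tilde\rho_j,Z]\in\mathcal A$. Then $\lambda_0$ annihilates all iterated brackets, so $\lambda_0=0$.

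Let $Z\in\mathcal A$. By \eqref{E:adjoint},
\begin{equation}\label{E:sum}
\sum_i\psi_i\,\lambda_\psi([\tilde\rho_i,Z])=0\qquad\text{for all }\psi\in\mathcal S .
\end{equation}
In coordinates $\xi=(\tilde q,\lambda)$, the system \eqref{E:adjoint} has the form $\xi'=\sum\psi_ih_i(\xi)$. Fix $\psi\in\mathcal S$, with solution $\xi$. For $M\ge\ell$, add $\zeta^M$ to $\psi_j$. The new control lies in $\mathcal S$, and its solution is $\xi+\zeta^{M+1}\eta_M$, where
\[
(M+1)\eta_M+\zeta\eta_M'\equiv h_j(\xi)+\zeta A(\zeta)\eta_M\pmod{\zeta^{M+1}}
\]
and $A$ does not depend on $M$. By induction, each Taylor coefficient of $\eta_M$ tends to zero as $M\to\infty$.

Subtract the identities \eqref{E:sum} for the two controls and divide by $\zeta^M$. This gives
\[
\lambda_\psi([\tilde\rho_j,Z])+\zeta\,b(\zeta)\cdot\eta_M\equiv0\pmod{\zeta^{M+1}},
\]
with $b$ independent of $M$. Letting $M\to\infty$ in each coefficient, we obtain $\lambda_\psi([\tilde\rho_j,Z])=0$.
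\end{proof}

\end{document}
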